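\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Failure of small energy scattering]{On the failure of small energy
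scattering for the radial Zakharov system in dimension $d=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radial solutions of the Zakharov system with small energy norm are known to
scatter in dimensions three and four. We show that this is false in dimension
two, even for data which are small with a weight $\jb x^\alpha$,
$\alpha<\frac12$. For each $\frac13<\beta<\frac12$ we construct arbitrarily
small radial solutions whose entire mass is carried along by the sound front,
in a layer $||x|-t|\lsm t^\beta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
We study the Zakharov system \cite{Za} on $\R\times\R^2$,
\begin{equation}\label{zak}
iu_t+\Delta u=nu,\qquad n_t+\dv q=0,\qquad q_t+\nabla(n+|u|^2)=0.
\end{equation}
The Langmuir field $u$ is complex, while the ion density $n$ and the ion
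velocity $q$ are real. Eliminating $q$ gives $n_{tt}-\Delta n=\Delta|u|^2$.
A pair $(n,q)$ solving \eqref{zak} with $u=0$ is called a \emph{free wave}.
The flow commutes with rotations and conserves
\begin{align*}
\text{Mass: }\ &M(u)=\int_{\R^2}|u|^2\,dx,\\
\text{Energy: }\ &E(u,n,q)=\int_{\R^2}|\nabla u|^2+n|u|^2+\tfrac12\bigl(n^2+|q|^2\bigr)\,dx.
\end{align*}
We work in the radial energy space $\cE$, which consists of the triples
$(u,n,q)\in H^1\times L^2\times L^2$ with $u,n$ radial and $q=q(|x|)\frac x{|x|}$.
For such solutions $\|q\|_2=\|n_t\|_{\dot H^{-1}}$. Let $Q$ be the ground
state of $\Delta Q-Q+Q^3=0$. Below its mass, the conservation laws bound the
norm of $\cE$, and the Cauchy problem is well understood.

\begin{thm}[Wellposedness, \cite{AA,BC,GTV,BHHT}]\label{T:wp}
Each datum in $\cE$ with $M(u_0)<M(Q)$ generates a global solution in
$C(\R;\cE)$ which conserves mass and energy. Moreover:

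\noindent$\bullet$ (Regularity) Data in $H^\infty$ give solutions in
$C^\infty(\R;H^\infty)$. We call these solutions smooth.

\noindent$\bullet$ (Continuity in a weaker norm) Take a bounded sequence of data
in $\cE$ with a common mass $m<M(Q)$. If it converges in
$L^2\times H^{-1/2}\times H^{-1/2}$, then at each time the solutions converge
in that space to the solution with the limiting datum.
\end{thm}

The last assertion comes from iterating the local theory of \cite{BHHT} for
$(u,n,n_t)\in L^2\times H^{-1/2}\times H^{-3/2}$, in which the existence time
depends only on the norm of the data.

A solution \emph{scatters} if, as $t\to+\infty$, $e^{-it\Delta}u(t)$ converges
in $H^1$ and $(n,q)$ approaches a free wave in $L^2$. Radial symmetry excludes
travelling waves, and nontrivial standing waves have mass at least $M(Q)$. So no
solitary wave stands in the way of a positive answer to the following

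\begin{prob}[Radial scattering problem]\label{prob}
Does every solution in $\cE$ with $M(u)<M(Q)$ scatter? Is this true at least
when the data are small in $\cE$?
\end{prob}

We answer both questions in the negative. The counterexamples are attached to
the following acoustic data.

\begin{defn}[Admissible acoustic data]\label{D:adm}
Let $1<a<\frac32$. A pair $(n_*,q_*)$ is admissible with exponent $a$ if it
equals $(\kappa\jb x^{-a},0)$, with $\kappa\in\R\setminus\{0\}$, plus a finite
real linear combination of the pairs
\begin{equation}\label{poisson}
\Bigl(\frac{\sigma}{(\sigma^2+|x|^2)^{3/2}},\,0\Bigr),\qquad
\Bigl(0,\,\frac{x}{(\sigma^2+|x|^2)^{3/2}}\Bigr),\qquad \sigma>0.
\end{equation}
\end{defn}

Neither the size nor the sign of $\kappa$ is restricted.

\begin{thm}[Trapping by the sound front]\label{main}
Let $(n_*,q_*)$ be admissible with exponent $a$, let $0\le\alpha<\frac12$, and put
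$\beta=\frac1{5-2a}\in(\frac13,\frac12)$. There are $m_0,C,T_1>0$ and
$\varphi\in H^1(\R)$ with $\|\varphi\|_2=1$ such that, for every $0<m\le m_0$,
there is a global solution $(u,n,q)\in C(\R;\cE)$ of \eqref{zak} with $M(u)=m$
and the following properties.

1. At time zero,
\begin{equation}\label{m1}
\|\nabla u_0\|_2+\bigl\|\jb x^\alpha(u_0,\,n_0-n_*,\,q_0-q_*)\bigr\|_2\le C\sqrt m.
\end{equation}

2. All of the mass stays near the sound front: for $t\ge T_1$ and $A\ge1$,
\begin{equation}\label{m2}
\int_{||x|-t|\ge At^\beta}|u(t,x)|^2\,dx\le Cm\,(A^{-2}+t^{-2}).
\end{equation}

3. To leading order in $m$, the cross section of $u$ is $\varphi$:
\begin{equation}\label{m3}
\limsup_{t\to\infty}\ \inf_{\theta\in\R}\
\Bigl\|u(t)-\sqrt m\,\frac{e^{i\theta+i|x|^2/4t}}{(2\pi|x|t^\beta)^{1/2}}\,
\varphi\Bigl(\frac{|x|-t}{t^\beta}\Bigr)\Bigr\|_2\le Cm^{3/2}.
\end{equation}

4. The pair $(n,q)$ approaches a free wave in $L^2$, but
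$e^{-it\Delta}u(t)\rightharpoonup0$ weakly in $L^2$. In particular, the
solution does not scatter.
\end{thm}

\begin{cor}[Failure of small energy scattering]\label{cor}
For each $0\le\alpha<\frac12$ there are non-scattering radial solutions with
$\|\nabla u_0\|_2+\|\jb x^\alpha(u_0,n_0,q_0)\|_2$ arbitrarily small. Moreover,
every point $(0,n_0,q_0)\in\cE$ is a limit in $\cE$ of data of global
non-scattering solutions.
\end{cor}

\begin{rem}
Scattering cannot be restored by a phase correction. By \eqref{m2}, $u(t)$ is
asymptotically orthogonal to every wave of the form
$t^{-1}e^{i\Phi(t,x)}F(x/t)$ with $F\in L^2$ and $\Phi$ real; see \eqref{orth}.
The mechanism behind the theorem ceases to operate at $a=\frac32$, and we make
no claim about weights $\alpha\ge\frac12$.
\end{rem}

To place the result, we review what is known about Problem \ref{prob} and its
analogues, one dimension at a time.

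\medskip
\textbf{Case 1}. Dimension $d=4$.

Bejenaru--Guo--Herr--Nakanishi \cite{BGHN} proved small data scattering without
any symmetry. Candy--Nakanishi \cite{CN} have recently obtained scattering
below the ground state.

\medskip
\textbf{Case 2}. Dimension $d=3$.

Guo--Nakanishi \cite{GN} proved that small radial data in the energy space
scatter. This is the statement whose planar version is disproved by Corollary
\ref{cor}. The radial theory was carried up to the ground state in \cite{GNW}
and beyond it in \cite{GN2}. For small data, the symmetry can be replaced by
angular regularity \cite{GLNW} or by spatial localization \cite{HPS}.

\medskip
\textbf{Case 3}. Dimension $d=2$.

Much is known about blowup, starting with Glangetas--Merle \cite{GM}; see
\cite{GLM,Liu} for recent progress. Travelling waves of small speed are
constructed in \cite{Ri}. On the scattering side, Ginibre--Velo \cite{GV}
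constructed wave operators for small Schr\"odinger states when the asymptotic
acoustic wave vanishes. Theorem \ref{main} exhibits a new channel which a
nonzero acoustic wave can open, however small that wave is. For the planar
Klein--Gordon--Zakharov system, scattering is studied by Dong--Guo--Li
\cite{DGL}, who point out that the energy space problem is open for that
system. We are not aware of an earlier published answer to Problem \ref{prob}.

\subsection{Outline of the proof}

Put $\gamma=a-\frac12\in(\frac12,1)$. Near the cone $|x|=t$, the free wave with
data $(n_*,q_*)$ behaves like $t^{-1/2}G(|x|-t)$. Here $G$ is homogeneous of
degree $-\gamma$ and is negative on one side of the origin. A Schr\"odinger
wave moving outward at speed one therefore sees a one-dimensional potential
well which slowly fades. The width $L$ of the ground state of this well is
fixed by $L^{-2}=t^{-1/2}L^{-\gamma}$, that is, $L=t^\beta$. Its period $L^2$ is
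much shorter than $t$, so one expects the bound state to survive.

For linear equations, the persistence of bound states in fading wells goes back
to Yafaev \cite{Ya}. Soffer--Wu \cite{SW} used rescaled potentials in a similar
way to produce slowly spreading states. Our difficulty is that the trapped wave
travels at the speed of sound and drives $n$ resonantly. The potential it
generates has size $m$ relative to the well at all times, so it never becomes
negligible.

The first step (Proposition \ref{P:app}) is to build an approximate solution
with error $O(t^{-K})$, for any $K$. We solve the acoustic equations exactly and
treat the Schr\"odinger equation as a nonlinear eigenvalue problem, in the
spirit of adiabatic theory \cite{Ka,Ne}. Slow variation is measured by the
scaling vector field $t\partial_t+x\cdot\nabla$ of Klainerman's method \cite{Kl}.
This field is a symmetry of the acoustic equations. It is also the time
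derivative seen by the Schr\"odinger equation once the phase $e^{i|x|^2/4t}$ is
removed.

The second step (Proposition \ref{P:stab}) is to show that errors grow at most
like a \emph{fixed} power of $t$ when we solve backward in time. We linearize
the energy minus a radial momentum, and use the spectral gap of the well
together with a modulation of the phase, as in \cite{We}. At the speed of sound
this functional loses control of outgoing acoustic waves. We recover control by
weighting the momentum with the velocity $2tx/(t^2+|x|^2)$ of Morawetz's
conformal multiplier \cite{Mo}, slowed down by the factor $1-L/t$ in the
acoustic part only.

The exact solution is then obtained by the backward compactness method of Merle
\cite{Me} and Martel--Merle \cite{MM}. A high order ring profile was combined
with an energy--Morawetz functional in this way by Merle--Rapha\"el--Szeftel
\cite{MRS}, in their construction of collapsing rings for NLS.

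\section{Preliminaries}

\subsection{Some notation}

The admissible pair $(n_*,q_*)$ is fixed from now on, and $(N_0,P_0)$ is the
free wave with these data. Constants in $\lsm$ may depend on $(n_*,q_*)$. They
never depend on $t$ or $m$, and any other dependence will be indicated. We write
$\jb x=(1+|x|^2)^{1/2}$ and $\jb{f,g}=\int f\bar g$. A radial vector field is
identified with its radial component when convenient. We set
\[
r=|x|,\quad z=\frac rt,\quad L=t^\beta,\quad Y=\frac{r-t}L,\quad
\mu=\frac Lt,\quad b=\frac{L^2}t .
\]
Both $\mu$ and $b$ are negative powers of $t$, and for $t\ge1$
\begin{equation}\label{scales}
t^{-1/2}L^{-\gamma}=L^{-2},\qquad \mu^{1/2}L\ge1.
\end{equation}

Let $S=t\partial_t+x\cdot\nabla$. In the variables $(t,Y)$ we have
$S=t\partial_t+(1-\beta)Y\partial_Y$, so $S$ generates the group
\[
(e^{sS}f)(t,Y)=f(e^st,e^{(1-\beta)s}Y).
\]
For $|s|\le1$, these dilations in $Y$ are uniformly bounded on each of the
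weighted Sobolev spaces used below. With $\hat S=S+\frac{1-\beta}2$ we have
$t\frac d{dt}\|f\|_{L^2_Y}^2=2\re\jb{\hat Sf,f}$.

To a function $f(t,Y)$ we associate the radial function
\[
\cT f=(2\pi rL)^{-1/2}e^{ir^2/4t}f(t,Y).
\]
If $f$ is supported in $|r-t|\le t/2$, then $\|\cT f\|_{L^2(\R^2)}=\|f\|_{L^2(\R)}$
and $\|\cT f\|_{H^1(\R^2)}\lsm\|f\|_{H^1(\R)}$. A direct computation gives
\begin{equation}\label{conj}
(i\partial_t+\Delta)\cT f=L^{-2}\,\cT\Bigl(ib\hat Sf+f_{YY}+\frac{L^2}{4r^2}f\Bigr).
\end{equation}

Fix $\chi_0\in C_c^\infty(-\frac14,\frac14)$ such that $0\le\chi_0\le1$,
$\chi_0=1$ on $[-\frac18,\frac18]$, and $(1-\chi_0^2)^{1/2}$ is smooth. Put
$\chi=\chi_0(z-1)$ and $\tilde\chi=\chi_0(\frac{z-1}2)$. Then
$S\chi=S\tilde\chi=0$ and $\tilde\chi\chi=\chi$.

Finally, recall that $L^1(\R)+L^2(\R)\subset H^{-1}(\R)$. Since $H^1(\R)$ is an
algebra,
\begin{equation}\label{mult}
\|Vf\|_{H^{-1}(\R)}\lsm\|V\|_{H^{-1}(\R)}\|f\|_{H^1(\R)}.
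\end{equation}

\subsection{The free wave near the sound front}

\begin{lem}[Shape of the well]\label{L:free}
For $t\ge1$ and $j\ge0$,
\begin{equation}\label{free}
|S^jN_0|+|S^jP_0|\lsm_j t^{-1/2}\jb{r-t}^{-\gamma}\le L^{-2}|Y|^{-\gamma}.
\end{equation}
There is $c=c(a)>0$ such that, if
\[
G(Y)=c\kappa|Y|^{-\gamma}\cdot
\begin{cases}\sin\frac{\pi a}2,&Y>0,\\ \cos\frac{\pi a}2,&Y<0,\end{cases}
\qquad
\cV_0=L^2\tilde\chi\Bigl(N_0-\frac1{4r^2}\Bigr)-G,
\]
then $\|S^j\cV_0(t)\|_{H^{-1}(\R)}\to0$ as $t\to\infty$, for every $j\ge0$.
\end{lem}

\begin{proof}
For $\sigma>0$, the function $Z_\sigma=((\sigma+it)^2+r^2)^{-1/2}$, taken with
the principal branch, is a smooth solution of the wave equation. Hence
\[
(n_\sigma,q_\sigma):=(i\partial_tZ_\sigma,-i\nabla Z_\sigma)
=\frac{(\sigma+it,\ ix)}{((\sigma+it)^2+r^2)^{3/2}}
\]
is a complex free wave. Its real and imaginary parts have the data
\eqref{poisson}. It is homogeneous of degree $-2$ in $(\sigma,t,x)$, so $S$ acts
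on it as $-2-\sigma\partial_\sigma$. The factorization
$(\sigma+it)^2+r^2=(\sigma+i(t+r))(\sigma+i(t-r))$ now gives
\begin{equation}\label{pbound}
|S^j(n_\sigma,q_\sigma)|\lsm_j t^{-1/2}(\sigma+|r-t|)^{-3/2}.
\end{equation}
Next, the substitution $\sigma^2-1=(1+r^2)s$ shows that
\[
\jb x^{-a}=c_a\int_1^\infty(\sigma^2-1)^{\frac{1-a}2}\,n_\sigma(0,x)\,d\sigma,\qquad c_a>0.
\]
Thus the free wave with data $(\jb x^{-a},0)$ is the same superposition of the
waves $\re(n_\sigma,q_\sigma)$. As $1-a=\frac12-\gamma$, integrating
\eqref{pbound} yields \eqref{free}.

Fix $Y\ne0$ and let $t\to\infty$. By \eqref{pbound} and \eqref{scales}, the
terms \eqref{poisson} and the range $1\le\sigma\le2$ contribute $o(1)$ to $L^2N_0$.
In the remaining range put $\sigma=Ls$. Then
$(\sigma+it)^2+r^2=2tL(Y+is+o(1))$, and by dominated convergence
\[
L^2N_0(t,t+LY)\longrightarrow 2^{-3/2}c_a\kappa\,
\re\Bigl(i\int_0^\infty s^{\frac12-\gamma}(Y+is)^{-\frac32}\,ds\Bigr).
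\]
For $Y>0$, a rotation of the contour shows that the integral equals
\[
e^{-\frac{i\pi}2(\frac32-\gamma)}\,Y^{-\gamma}\int_0^\infty s^{\frac12-\gamma}(1+s)^{-\frac32}\,ds .
\]
This formula extends to $Y<0$ through the upper half plane. Taking real parts,
we find that the limit is $G(Y)$.

So $\cV_0\to0$ pointwise for $Y\neq0$. Also $|S^j\cV_0|\lsm_j|Y|^{-\gamma}$,
and $|Y|^{-\gamma}\in L^1+L^2$. Hence $\cV_0(t)\to0$ in $H^{-1}$, and each
$S^j\cV_0$ is bounded in $H^{-1}$. The interpolation inequality for
intermediate derivatives, applied to $s\mapsto(e^{sS}\cV_0)(t)$ on $[0,1]$,
gives the claim for all $j$.
\end{proof}

\subsection{The limiting operator}

Since $\sin\frac{\pi a}2>0>\cos\frac{\pi a}2$, the potential $G$ is negative on
a half line, whatever the sign of $\kappa$.

\begin{lem}[Ground state of the well]\label{L:gs}
The operator $-\partial_Y^2+G$, with form domain $H^1(\R)$, has a simple lowest
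eigenvalue $-\Lambda<0$. Let $\varphi$ be a real normalized eigenfunction, and
put $\cL=-\partial_Y^2+G+\Lambda$. Then there are $c,C>0$ such that
\begin{equation}\label{gap}
\jb{\cL f,f}\ge c\|f\|_{H^1}^2-C|\jb{f,\varphi}|^2,\qquad f\in H^1(\R).
\end{equation}
Moreover, $\jb Y^k(Y\partial_Y)^j\varphi\in H^1$ for all $j,k\ge0$.
\end{lem}

\begin{proof}
By \eqref{mult} and the density of $C_c^\infty$ in $H^{-1}$, multiplication by $G$
is compact from $H^1$ to $H^{-1}$. So the essential spectrum is $[0,\infty)$.
As $\gamma<2$, a sufficiently dilated test function on the half line where
$G<0$ has negative energy. Eigenvalues are simple because $G\in L^1_{loc}(\R)$.
The spectral gap then gives \eqref{gap}.

Since $G\to0$ at infinity, $\varphi$ and $\varphi'$ decay exponentially. The
equation reads $(Y\partial_Y)^2\varphi=Y\varphi'+Y^2(G+\Lambda)\varphi$. By
induction, $(Y\partial_Y)^j\varphi$ is a combination of $\varphi$ and $Y\varphi'$
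whose coefficients are polynomials in the $C^1$ functions $Y^2$ and $Y^2G$.
Finally $(Y\varphi')'=\varphi'+Y(G+\Lambda)\varphi$ is bounded and decays
exponentially. This proves the last claim.
\end{proof}

\section{Reduction of the proof}

In this section we derive Theorem \ref{main} and Corollary \ref{cor} from two
propositions, which are proved in Sections \ref{S:app} and \ref{S:stab}. In both
of them, the largeness required of $T_1$ and the smallness required of $m$ are
independent of each other.

\begin{prop}[Approximate solution]\label{P:app}
Let $K\ge2$ and $0<\delta<1$. If $T_1$ is large and $m>0$ is small, depending on
$K$ and $\delta$, then there are a function $v(t,Y)$, a real function $\ell(t)$
and a real radial function $\Xi(t,x)$ with the following properties for $t\ge T_1$. Set
\begin{gather*}
\lambda=L^{-2}(\Lambda+\ell),\qquad \Theta(t)=\int_{T_1}^t\lambda,\qquad
U=\sqrt m\,e^{i\Theta}\,\cT(\chi v),\\
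(N_1,P_1)=(\Delta\Xi,-\nabla\Xi_t),\qquad (N,P)=(N_0,P_0)+(N_1,P_1).
\end{gather*}

1. We have $U\in L^\infty_{loc}H^2\cap W^{1,\infty}_{loc}L^2$, and
\begin{gather}
iU_t+\Delta U-NU=R,\qquad N_t+\dv P=0,\qquad P_t+\nabla(N+|U|^2)=0,\label{app}\\
\|R\|_{H^1}\le\sqrt m\,t^{-K},\qquad \bigl|\|U\|_2^2-m\bigr|\le m\,t^{-K}.\label{res}
\end{gather}

2. The profile obeys $\limsup_{t\to\infty}\|v-\varphi\|_{H^1}\lsm_K m$, and
\begin{equation}\label{prof}
\|\jb Y^2(v-\varphi)\|_{H^1}+\|S(v-\varphi)\|_{H^1}+|\ell|+|t\ell'|\le\delta .
\end{equation}

3. The function $\Xi$ vanishes for $r\ge\frac54t$. With a constant independent
of $K$, $\delta$ and $T_1$,
\begin{equation}\label{resp}
\|S^j(N_1,P_1)\|_2+\mu^{1/2}\|S^j\nabla_{t,x}\Xi\|_2\lsm m,\qquad j=0,1.
\end{equation}
\end{prop}

\begin{prop}[Backward stability]\label{P:stab}
There are $p_0\ge2$ and $\delta\in(0,1)$, depending only on $(n_*,q_*)$, with the
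following property. Let $p\ge p_0$, and let $(U,N,P)$ be given by Proposition
\ref{P:app} with $K=p+2$, with $T_1$ large and with $m$ small. Then for each $T>T_1$
there is a smooth radial solution of \eqref{zak} with mass $m$ such that
\begin{equation}\label{stab}
\inf_\theta\|u(t)-e^{i\theta}U(t)\|_{H^1}+\|(n-N,q-P)(t)\|_2\lsm\sqrt m\,t^{1-p}
\end{equation}
for $T_1\le t\le T$. The constant does not depend on $T$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $p\ge p_0$ with $\alpha<\frac12-\frac1{2p}$, and then fix $T_1$. In this
proof constants may depend on $\alpha$, $p$ and $T_1$. Let $(u_k,n_k,q_k)$ be the
solutions of Proposition \ref{P:stab} for a sequence of final times
$T=t_k\to\infty$, and put $Z_k=(u_k,n_k-N_0,q_k-P_0)$.

\texttt{Step 1}: We claim that
\begin{equation}\label{unif}
\|Z_k(t)\|_{\cE}\lsm\sqrt m,\qquad 0\le t\le t_k.
\end{equation}
For $t\ge T_1$ this follows from \eqref{prof}, \eqref{resp} and \eqref{stab}. On
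$[0,T_1]$ we use the identity
\[
\frac d{dt}\int|\nabla u_k|^2+n_k|u_k|^2+\tfrac12|n_k-N_0|^2+\tfrac12|q_k-P_0|^2\,dx
=\int\partial_tN_0\,|u_k|^2\,dx .
\]
Since $(n_*,q_*)\in H^\infty$, both $N_0$ and $\partial_tN_0$ are bounded. The
Gagliardo--Nirenberg inequality gives
$|\int(n_k-N_0)|u_k|^2|\lsm\sqrt m\,\|n_k-N_0\|_2\|\nabla u_k\|_2$. For small
$m$, \eqref{unif} follows.

\texttt{Step 2}: We estimate the data at large radii. For large $A$, let
$\Omega$ be a radial cutoff at scale $A$, equal to $0$ for $r\le A/2$ and to $1$
for $r\ge A$. The function $\Omega u_k$ solves a Schr\"odinger equation with the
real potential $n_k$ and the source $2\nabla\Omega\cdot\nabla u_k+u_k\Delta\Omega$.
The acoustic part of $\Omega Z_k$ solves the free system with two kinds of
sources: $\Omega\nabla|u_k|^2$, and terms containing $\nabla\Omega$. By
\eqref{unif} and the radial Sobolev inequality
$\|r^{1/2}f\|_\infty\lsm\|f\|_{H^1}$ of \cite{St}, all these sources are
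$O(\sqrt m\,A^{-1/2})$ in $L^2$.

Take $t=A^{1/(2p)}$. For large $A$ we have $t\ge T_1$, and $U$, $N_1$, $P_1$
vanish on the support of $\Omega$ at this time. So if $t_k\ge t$, then
\eqref{stab} gives
\begin{equation}\label{tail}
\|Z_k(0)\|_{L^2(r\ge A)}\lsm\sqrt m\,\bigl(t^{1-p}+tA^{-1/2}\bigr)
\lsm\sqrt m\,A^{-\frac12+\frac1{2p}}.
\end{equation}

\texttt{Step 3}: We pass to the limit. By \eqref{unif}, \eqref{tail} and
Rellich's theorem, a subsequence of the data at time zero converges weakly in
$\cE$ and strongly in $L^2\times H^{-1/2}\times H^{-1/2}$. The limit has mass $m$.
It inherits \eqref{unif} and \eqref{tail}, and summing over dyadic $A$ gives
\eqref{m1}.

Let $(u,n,q)$ be the solution with this datum. By Theorem \ref{T:wp} and weak
lower semicontinuity, it satisfies \eqref{stab} for all $t\ge T_1$. Now
\eqref{m2} and \eqref{m3} follow from part 2 of Proposition \ref{P:app}.

Since $\|\nabla|U|^2\|_2\lsm mt^{-1/2}L^{-3/2}$ and $\beta>\frac13$, the source
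in the acoustic equations \eqref{app} is integrable in time. So $(N,P)$
approaches a free wave, and hence so does $(n,q)$.

Lastly, let $F\in L^2(\R^2)$. Splitting the integral at $|r-t|=t^{1/2}$ and using
\eqref{m2}, we get
\begin{equation}\label{orth}
\int|u(t,x)|\,t^{-1}|F(x/t)|\,dx
\lsm\|F\|_{L^2(||\xi|-1|\le t^{-1/2})}+t^{\beta-\frac12}\|F\|_2\longrightarrow0.
\end{equation}
For any $f\in L^2$ there is $F\in L^2$ such that
$e^{it\Delta}f-t^{-1}e^{ir^2/4t}F(x/t)\to0$ in $L^2$. Therefore
$e^{-it\Delta}u(t)\rightharpoonup0$. As $\|u(t)\|_2^2=m>0$, there is no strong limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Pick $a\in(1+\alpha,\frac32)$, so that $\jb x^{\alpha-a}\in L^2(\R^2)$. Apply
Theorem \ref{main} to $(\kappa\jb x^{-a},0)$, choosing first $\kappa$ and then $m$
small. This proves the first assertion.

Up to constants, the nonzero entries in \eqref{poisson} have Fourier transforms
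$e^{-\sigma|\xi|}$ and $\frac\xi{|\xi|}e^{-\sigma|\xi|}$. By uniqueness for the
Laplace transform, these pairs span a dense subspace of the radial acoustic data
in $L^2$. Since $\kappa$ may be arbitrarily small, admissible pairs are dense as
well. The second assertion follows by letting $m\to0$ in \eqref{m1}.
\end{proof}

\section{Proof of Proposition \ref{P:app}}\label{S:app}

\subsection{Slowly varying functions}

We work on $t\ge T_0:=T_1/2$. Fix integers $J,k\ge2$, depending on $K$, such that
\begin{equation}\label{Jk}
b^{J/2}+t\mu^k=O(t^{-K-1}).
\end{equation}
Let $H^{\pm1}_k$ be the space with norm $\|\jb Y^kf\|_{H^{\pm1}(\R)}$. If $B$ is
one of $H^{\pm1}$, $H^{\pm1}_k$, $\C$, or a product of these, we set
\[
\|f\|_{B,J}=\operatorname*{ess\,sup}_{t\ge T_0}\ \sum_{j\le J}\|S^jf(t)\|_B .
\]
On scalar functions, $S$ means $t\frac d{dt}$. The corresponding spaces are
complete, and \eqref{mult} extends to them by the Leibniz rule. In this section
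constants may depend on $J$ and $k$, but not on $T_0$.

Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,\frac32]$ and $\zeta=1$
on $[2,\infty)$. Given $v_1,v_2$, let $\Xi[v_1,v_2]$ be the solution of
\[
(\partial_t^2-\Delta)\Xi=F:=\zeta(t/T_0)\,\frac{\chi^2\re(v_1\bar v_2)}{2\pi rL},
\qquad \Xi=0\ \text{ for }t\le T_0 .
\]
The potential that it creates near the front is
$\cV_1(v_1,v_2)=L^2\tilde\chi\,\Delta\Xi[v_1,v_2]$, viewed as a function of $(t,Y)$.

\begin{lem}[Acoustic response]\label{L:resp}
Let $J\ge0$ be any integer, and suppose that $\|v_1\|_{H^1,J}\le1$ and
$\|v_2\|_{H^1,J}\le1$. Then $\Xi=\Xi[v_1,v_2]$ vanishes for $r\ge\frac54t$, and for
$j\le J$
\[
\|S^j(\Delta\Xi,\nabla\Xi_t)\|_2+\mu^{1/2}\|S^j\nabla_{t,x}\Xi\|_2
+\|\cV_1(v_1,v_2)\|_{H^{-1},J}\lsm_J1 .
\]
\end{lem}

\begin{proof}
The support property follows from finite speed of propagation. On the support of
$\tilde\chi$ we have $dx\sim tL\,dY$. Hence
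\[
\|S^jF\|_2\lsm(tL)^{-1/2},\qquad \|\nabla S^jF\|_2\lsm t^{-1/2}L^{-3/2}.
\]
The time integral of the first bound over $[T_0,t]$ is $O(\mu^{-1/2})$. That of
the second is $O(1)$, since $\beta>\frac13$. We also have
$(\partial_t^2-\Delta)S=(S+2)(\partial_t^2-\Delta)$ and
$S\nabla_{t,x}=\nabla_{t,x}(S-1)$. So the energy inequality, applied to $S^j\Xi$
and to $\nabla S^j\Xi$, bounds the first two terms.

For the third, write
\[
\cV_1=\partial_Y(\tilde\chi\,L\Xi_r)+L\Bigl(\frac{\tilde\chi}r-\partial_r\tilde\chi\Bigr)L\Xi_r .
\]
On the support of $\tilde\chi$ we have
$\|S^j(L\Xi_r)\|_{L^2_Y}\lsm L(tL)^{-1/2}\mu^{-1/2}=1$. The coefficient in the
last term is $O(\mu)$, together with its $S$-derivatives. The lemma follows.
\end{proof}

\begin{lem}[The linear eigenvalue problem]\label{L:lin}
The map
\[
\mathcal B(f,\ell)=\bigl(\cL f+\ell\varphi,\ \jb{f,\varphi}\bigr)
\]
is an isomorphism from $H^1_k\times\C$ onto $H^{-1}_k\times\C$. Applied at each
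time, its inverse is also bounded for the norms $\|\cdot\|_{B,J}$.
\end{lem}

\begin{proof}
The operator $-\partial_Y^2+\Lambda$ is an isomorphism from $H^1_k$ onto $H^{-1}_k$,
since its Green function decays exponentially. Multiplication by $G$ is compact
between these spaces. Thus $\mathcal B$ is Fredholm of index zero. If
$\mathcal B(f,\ell)=0$, pairing with $\varphi$ gives $\ell=0$. Then $f$ is a
multiple of $\varphi$, and so $f=0$.

With $c=e^{(1-\beta)s}$, the conjugate $e^{sS}\mathcal Be^{-sS}$ is the map
\[
(f,\ell)\mapsto\bigl(-c^{-2}f''+(c^{-\gamma}G+\Lambda)f+\ell\varphi(c\,\cdot),\ \
c\jb{f,\varphi(c\,\cdot)}\bigr).
\]
By Lemma \ref{L:gs} it depends smoothly on $s$ in operator norm, and hence so
does its inverse. Differentiating at $s=0$ shows that all iterated commutators
of $S$ with $\mathcal B^{-1}$ are bounded. This gives the second claim.
\end{proof}

The term $ibSf$ in \eqref{conj} is small, but it loses a derivative. We remove
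this loss by averaging. Choose $\vartheta\in C_c^\infty(0,1)$ with $\int\vartheta=1$
and $\int s^j\vartheta\,ds=0$ for $1\le j\le J$, and define
\[
(\Pi f)(t)=\int_0^1\vartheta(s)\,\bigl(e^{s\sqrt{b(t)}\,S}f\bigr)(t)\,ds .
\]

\begin{lem}[Regularized time derivative]\label{L:pi}
If $\|f\|_{H^1_k,J}\le1$, then
\[
\sum_{j\le J}\|S^j(b\,\Pi Sf)(t)\|_{H^1_k}\lsm b^{1/2},\qquad
\|b\,(1-\Pi)Sf(t)\|_{H^1_k}\lsm b^{J/2}.
\]
\end{lem}

\begin{proof}
Use the variables $\tau=\log t$ and $z$, in which $S=\partial_\tau$. An
integration by parts in $s$ gives
\[
b\,\Pi Sf(\tau)=-\sqrt b\int_0^1\vartheta'(s)\,f(\tau+s\sqrt b)\,ds .
\]
All $\tau$-derivatives of $\sqrt b$ are $O(\sqrt b)$, so the chain rule gives the
first bound. The second follows from Taylor's formula for $Sf$, with remainder
of order $J-1$, and the moment conditions.
\end{proof}

\subsection{Construction of the profile}

\begin{proof}[Proof of Proposition \ref{P:app}]
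\texttt{Step 1}: We solve a regularized equation exactly. Put
$\cV[v]=\cV_0+m\cV_1(v,v)$, which is real. We look for $v=\varphi+f$ and a complex
function $\tilde\ell(t)$ such that
\begin{equation}\label{reg}
(\cL+\cV[v]+\tilde\ell)v=ib\bigl(\Pi S+\tfrac{1-\beta}2\bigr)v,\qquad
\jb{f,\varphi}=-\tfrac12\|f\|_2^2 .
\end{equation}
The second condition implies $\|v(t)\|_2=1$. The system \eqref{reg} is the fixed
point problem
\begin{equation}\label{fp}
(f,\tilde\ell)=\mathcal B^{-1}\Bigl(ib\bigl(\Pi S+\tfrac{1-\beta}2\bigr)v
-\cV[v]v-\tilde\ell f,\ \ -\tfrac12\|f\|_2^2\Bigr).
\end{equation}
Let $\delta_1=m+b(T_0)^{1/2}+\|\cV_0\|_{H^{-1},J}$. By Lemma \ref{L:free},
$\delta_1$ is as small as we like when $T_0$ is large and $m$ is small.

Consider the ball of radius $\delta_2\le1$ for the norm
$\|\cdot\|_{H^1_k\times\C,J}$. By Lemmas \ref{L:resp}--\ref{L:pi}, the right side
of \eqref{fp} has norm $O(\delta_1+\delta_2^2)$ on this ball, and Lipschitz
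constant $O(\delta_1+\delta_2)$. Taking $\delta_2$ to be a large multiple of
$\delta_1$, we obtain a solution of norm $O(\delta_1)$.

We set $\ell=\re\tilde\ell$ and $\Xi=m\,\Xi[v,v]$. Then \eqref{prof} holds once
$\delta_1$ is small. Evaluating \eqref{fp} at a single time and absorbing the
quadratic terms, we get
\[
\|f(t)\|_{H^1_k}+|\tilde\ell(t)|\lsm m+b(t)^{1/2}+\|\cV_0(t)\|_{H^{-1}} .
\]
This completes part 2. By \eqref{prof}, $\|v\|_{H^1,1}$ is bounded independently
of $K$; note that \eqref{prof} was obtained on all of $t\ge T_0$. So Lemma
\ref{L:resp} with $J=1$ gives part 3.

\texttt{Step 2}: We estimate the error. For $t\ge T_1$ we have
$(\partial_t^2-\Delta)\Xi=|U|^2$, which yields the two acoustic equations in
\eqref{app}. Let $e=ib(1-\Pi)Sv$. Then $\|e\|_{H^1}\lsm b^{J/2}$, and \eqref{reg}
says that
\[
ib\hat Sv-(\cL+\cV[v]+\tilde\ell)v=e .
\]
Pair this with $v$ and take imaginary parts. Since $\|v\|_2=1$ we have
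$\re\jb{\hat Sv,v}=0$, and hence $\im\tilde\ell=-\im\jb{e,v}=O(b^{J/2})$.

On the support of $\chi$ we have $G+\cV[v]=L^2(N-\frac1{4r^2})$. So \eqref{conj} gives
\[
R=\sqrt m\,e^{i\Theta}L^{-2}\,
\cT\bigl(\chi e+i(\im\tilde\ell)\chi v+2\chi_Yv_Y+\chi_{YY}v\bigr).
\]
The last two terms are supported where $|Y|\ge\frac1{8\mu}$. For $|Y|\ge1$ the
potentials $G$ and $\cV_0$ are bounded, and Lemma \ref{L:resp} gives
$\|\cV_1(v,v)\|_{L^2_Y}\lsm L^2(tL)^{-1/2}\le t$. Thus \eqref{reg} implies
$\|\jb Y^kv_{YY}\|_{L^2(|Y|\ge1)}\lsm t$, and these two terms are $O(t\mu^k)$ in
$H^1$. Likewise $1-\|\chi v\|_2^2\lsm\mu^{2k}$. By \eqref{Jk}, \eqref{res} holds
for large $T_1$.

Finally, the bounds on $v$ and $Sv$ show that $U$ is locally bounded in time with
values in $H^1\cap L^\infty$, and that $U_t\in L^\infty_{loc}L^2$. Then
$\Delta U=R-iU_t+NU\in L^\infty_{loc}L^2$. This completes part 1.
\end{proof}

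\section{Proof of Proposition \ref{P:stab}}\label{S:stab}

In this section it is essential that \emph{no implicit constant depends on $K$},
$\delta$, $T_1$ or $T$. The only quantitative information that we use about the
approximate solution is \eqref{res}, \eqref{prof} and \eqref{resp}.

\subsection{A frame moving with the front}

Define
\[
X=\frac{2tx}{t^2+r^2}=h\,\frac xr,\qquad h=\frac{2z}{1+z^2},\qquad
\omega=\frac{1-z^2}{1+z^2}.
\]
Then $h^2+\omega^2=1$, $h-z=z\omega$ and $\frac{dh}{dz}=\frac{2\omega}{1+z^2}$. On
functions of $z$, the operators $\partial_t+X\cdot\nabla$ and
$\partial_t+\partial_r$ act as $\frac{z\omega}t\partial_z$ and
$\frac{1-z}t\partial_z$. It follows that $|\nabla_{t,x}^jX|\lsm_jt^{-j}$ and
\begin{equation}\label{Xb}
|(\partial_t+X\cdot\nabla)X|+|(\partial_t+X\cdot\nabla)\omega^2|+|h_t+h_r|\lsm\frac{\omega^2}t,
\qquad|\nabla\omega^2|\lsm\frac{|\omega|}t .
\end{equation}
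We introduce the operators
\begin{gather*}
D=\nabla-\tfrac i2X,\qquad H=-D\cdot D+N+\lambda+\omega^2,\\
\cD=\partial_t+X\cdot\nabla+\tfrac12\dv X-i\bigl(\tfrac14|X|^2+\lambda+\omega^2\bigr).
\end{gather*}
By direct computation,
\begin{gather}
i\partial_t+\Delta-N=i\cD-H,\label{id1}\\
\bar f_2\,\cD f_1+f_1\overline{\cD f_2}=\partial_t(f_1\bar f_2)+\dv(Xf_1\bar f_2),\label{id2}\\
[D_j,\cD]=\partial_jX\cdot D+\tfrac12\partial_j\dv X
+\tfrac i2(\partial_t+X\cdot\nabla)X_j-i\partial_j\omega^2.\label{id3}
\end{gather}
The norm adapted to $H$ is
\[
\|f\|_*^2=\int|Df|^2+(L^{-2}+\omega^2)|f|^2\,dx .
\]
Note that $\|f\|_*\lsm\|f\|_{H^1}\lsm L\|f\|_*$.

\begin{lem}[Radial Sobolev and form bounds]\label{L:form}
Let $f,f_1,f_2$ be radial and let $t$ be large. Then
\begin{equation}\label{sob}
\|f\|_{L^\infty(r\ge t/4)}+\|Xf\|_\infty\lsm\mu^{1/2}\|f\|_*,\qquad
\|f\|_4^2\lsm\mu^{1/2}L\|f\|_*^2 .
\end{equation}
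If $c=c(z)$ satisfies $|c|+|c'|\lsm1$, then for $j=0,1$
\begin{align}
\int|S^j(N_0,P_0)|\,|f_1f_2|\,dx&\lsm\|f_1\|_*\|f_2\|_*,\label{form0}\\
\Bigl|\int c\,S^j(N_1,P_1)\,f_1\bar f_2\,dx\Bigr|&\lsm m\|f_1\|_*\|f_2\|_*.\label{form1}
\end{align}
\end{lem}

\begin{proof}
Since $|\nabla|f||\le|Df|$, we have $r|f|^2\lsm\|f\|_2\|Df\|_2\le L\|f\|_*^2$.
Together with $|X|^2\lsm r/t$, this gives the first bound in \eqref{sob}. It also
gives the second one in the region $r\ge t/2$. In the region $r\le t/2$ we have
$\omega\sim1$, so the Sobolev inequality yields
\begin{equation}\label{inner}
\|f\|_{L^4(r\le t/2)}\lsm\|f\|_* .
\end{equation}
This suffices, by \eqref{scales}.

For \eqref{form0} we use \eqref{free}. The region $|Y|\ge1$ contributes
$O(L^{-2}\|f_1\|_2\|f_2\|_2)$. By \eqref{sob}, the region $|Y|\le1$ contributes
$O(L^{-2}\cdot tL\cdot\mu\,\|f_1\|_*\|f_2\|_*)$, and $L^{-2}\cdot tL\cdot\mu=1$.

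For \eqref{form1}, split the integral smoothly into the regions $r\le t/2$ and
$r\ge t/4$. In the first region use \eqref{resp} and \eqref{inner}. In the second,
write $S^jN_1=\dv(S-1)^j\nabla\Xi$ and $S^jP_1=-\partial_r(S-1)^j\Xi_t$, and
integrate by parts. By \eqref{resp}, the result is bounded by a constant times
\[
m\mu^{-1/2}\,\bigl\||\nabla(f_1\bar f_2)|+t^{-1}|f_1f_2|\bigr\|_{L^2(r\ge t/4)} .
\]
As $\nabla(f_1\bar f_2)=\bar f_2Df_1+f_1\overline{Df_2}$, we conclude by \eqref{sob}.
\end{proof}

\begin{lem}[Slow variation in the moving frame]\label{L:slow}
We have
\begin{equation}\label{Ub}
\|U\|_*\lsm\frac{\sqrt m}L,\qquad\|U\|_\infty\lsm\frac{\sqrt{m\mu}}L,\qquad
\|\cD U\|_2\lsm\frac{\sqrt m}t .
\end{equation}
Moreover, for radial $f\in H^2$,
\begin{equation}\label{Nt}
\Bigl|\int(N_t+X\cdot\nabla N)|f|^2\,dx\Bigr|\lsm\frac1t\|f\|_*^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $U=e^{i(\Theta+r^2/4t)}V$ with $V=\sqrt m(2\pi rL)^{-1/2}\chi v$. Then
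\begin{align*}
|DU|&=\bigl|V_r+\tfrac i2(z-h)V\bigr|,\\
|\cD U|&=\bigl|t^{-1}SV+(h-z)V_r+\tfrac12(\dv X)V-i\bigl(\tfrac14(z-h)^2+\omega^2\bigr)V\bigr|.
\end{align*}
On the support of $\chi$ we have $|z-h|+|\omega|\lsm\mu|Y|$. Since
$\mu\le L^{-1}$, $\mu/L=t^{-1}$ and $\mu^2\le t^{-1}$, the first and third bounds
in \eqref{Ub} follow from \eqref{prof}. The second then follows from \eqref{sob}.

For radial functions, \eqref{app} gives $SP+P=-rN_t-tN_r-t\partial_r|U|^2$.
Combining this with $SN=tN_t+rN_r$, we find
\[
t(N_t+X\cdot\nabla N)=\frac{SN-z(SP+P)-z\,t\partial_r|U|^2}{1+z^2}.
\]
The terms containing $SN$, $SP$ and $P$ are covered by \eqref{form0} and
\eqref{form1}. By \eqref{sob} and \eqref{Ub}, the last term contributes
$O(t\|U\|_\infty\|DU\|_2\|f\|_4^2)=O(m\|f\|_*^2)$.
\end{proof}

\subsection{The error equations}

Fix $T>T_1$. Mollify $(U,N,P)(T)$ with a radial mollifier and normalize the first
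component to have mass $m$. Let $(u,n,q)$ be the smooth global solution with
these data at time $T$. As long as $\jb{u,U}\ne0$, put $\theta=\arg\jb{u,U}$ and write
\[
u=e^{i\theta}(U+\eps),\qquad n=N+\eta,\qquad q=P+\nabla\psi,\qquad
\rho=|U+\eps|^2-|U|^2 .
\]
Then $\jb{\eps,U}$ is real. The potential $\psi$ is defined as follows. At time
$T$, the Fourier transform shows that $q-P$ is the gradient of a radial function
$\psi(T)\in H^1$, whose norm tends to zero with the mollification parameter. At
earlier times we set $\psi(t)=\psi(T)+\int_t^T(\eta+\rho)$. We abbreviate
$w=\psi_r$. By \eqref{app} and \eqref{id1},
\begin{equation}\label{err}
\begin{gathered}
i\cD\eps=H\eps+F,\qquad F=(\eta+\theta')(U+\eps)-R,\\
\eta_t=-\Delta\psi,\qquad\psi_t=-\eta-\rho .
\end{gathered}
\end{equation}
Here $\eps$ and $\rho$ lie in $L^\infty_{loc}H^2\cap W^{1,\infty}_{loc}L^2$, and
$(\eta,\nabla\psi)$ is an $L^2$ solution of the acoustic system with an $L^2$
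source. This regularity justifies the identities below for almost every $t$.

Put $\tilde h=(1-\mu)h$ and
\[
\cW=\int\tfrac12(\eta^2+w^2)-\tilde h\eta w\,dx
=\tfrac12\int(1-\tilde h)(\eta^2+w^2)+\tilde h(\eta-w)^2\,dx .
\]
Since $1-\tilde h\sim\mu+\omega^2$ and $1-h\le\omega^2$,
\begin{equation}\label{W}
\int(\mu+\omega^2)(\eta^2+w^2)+(\eta-w)^2+(\eta-hw)^2\,dx\lsm\cW .
\end{equation}
We measure the error by
\[
\cZ^2=\|\eps\|_*^2+\cW+t^{-2}\|\psi\|_2^2 .
\]
By \eqref{res}, we have $\cZ(T)\lsm\sqrt m\,T^{-K}$ if the mollification parameter
is small enough. Recall that $K=p+2$ and $p\ge2$. We work on a subinterval of
$[T_1,T]$, ending at $T$, on which the bootstrap hypothesis
\begin{equation}\label{boot}
\cZ(t)\le\sqrt m\,t^{-p}
\end{equation}
holds. There $\|\eps\|_*\le\sqrt m/L$ and $\|\eps\|_2\le\mu\sqrt m$. In particular
$\jb{U+\eps,U}\ge m/2$, so $\theta$ remains well defined. From \eqref{sob},
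\eqref{Ub} and \eqref{W} we obtain
\begin{equation}\label{rho}
\|\eta\|_2\lsm\mu^{-1/2}\cZ,\qquad\|\rho\|_2\lsm\sqrt{m\mu}\,\cZ,\qquad
\|X\cdot\nabla\rho\|_2\lsm\frac{\sqrt{m\mu}}L\,\cZ .
\end{equation}
For the last bound we used
$\nabla\rho=2\re(\bar UD\eps+\bar\eps DU+\bar\eps D\eps)$.

Differentiating the relation $\im\jb{U+\eps,U}=0$ gives
\[
\theta'\jb{U+\eps,U}=-\re\jb{\eta(U+\eps),U}+\re\jb{U+\eps,R}.
\]
Hence
\begin{equation}\label{theta}
|\theta'|\lsm L^{-1}\cZ+m^{-1/2}\|R\|_2 .
\end{equation}

\subsection{The energy--momentum functional}

Let $g=\frac{\tilde h}{2r}=\frac{(1-\mu)t}{t^2+r^2}$. This function is smooth,
and $|\nabla_{t,x}^jg|\lsm_jt^{-1-j}$. For an absolute constant $C_1$ chosen below, define
\[
\cF=\jb{H\eps,\eps}+\int\eta\rho\,dx+\cW-\int g\psi\eta\,dx+C_1t^{-2}\|\psi\|_2^2 .
\]

\begin{lem}[Coercivity]\label{L:coer}
If $\delta$ and $m$ are small and $T_1$ is large, then under \eqref{boot}
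\[
|\cF|\lsm\cZ^2,\qquad \cF\ge c\cZ^2-Cm\,t^{-2K}.
\]
\end{lem}

\begin{proof}
By \eqref{rho}, $|\int\eta\rho|\lsm\sqrt m\,\cZ^2$. Writing
$\eta=(\eta-hw)+X\cdot\nabla\psi$, we get
\[
\Bigl|\int g\psi\eta\Bigr|=\Bigl|\int g\psi(\eta-hw)-\tfrac12\dv(gX)\psi^2\Bigr|
\le\tfrac12\cW+(C_1-1)t^{-2}\|\psi\|_2^2
\]
if $C_1$ is large enough. This fixes $C_1$. The upper bound now follows from
Lemma \ref{L:form}, and it remains to bound $\jb{H\eps,\eps}$ from below.

By \eqref{form1}, $N_1$ contributes $O(m\|\eps\|_*^2)$. We localize the rest of
the form with $\chi$ and $(1-\chi^2)^{1/2}$. The localization error is
$O(t^{-2}\|\eps\|_2^2)=O(\mu^2\|\eps\|_*^2)$. On the support of $1-\chi^2$ we have
$|N_0|\lsm\mu^\gamma L^{-2}$, while $\lambda\ge\frac12\Lambda L^{-2}$. So the form
is coercive on that piece.

For the other piece, let $\Phi=\frac t4+\frac12\int_t^rh\,dr'$, so that
$\nabla\Phi=\frac12X$. Write
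\[
\chi\eps=(2\pi rL)^{-1/2}e^{i(\Theta+\Phi)}f(Y).
\]
By \eqref{gap}, Lemma \ref{L:free} and $|\ell|\le\delta$,
\begin{align*}
\int|D(\chi\eps)|^2+(N_0+\lambda)|\chi\eps|^2\,dx
&=L^{-2}\jb{(\cL+\cV_0+\ell)f,f}\\
&\ge L^{-2}\bigl(c\|f\|_{H^1}^2-C|\jb{f,\varphi}|^2\bigr).
\end{align*}
Also $L^{-2}\|f\|_{H^1}^2\ge\|D(\chi\eps)\|_2^2+L^{-2}\|\chi\eps\|_2^2$.
Altogether,
\[
\jb{H\eps,\eps}\ge c\|\eps\|_*^2-CL^{-2}|\jb{f,\varphi}|^2 .
\]
Now $\jb{\eps,U}=\sqrt m\,\jb{e^{i(\Phi-r^2/4t)}f,v}$, and
$|\Phi-\frac{r^2}{4t}|\lsm bY^2$ on the support of $\chi$. On the other hand,
conservation of mass gives $2\jb{\eps,U}=m-\|U\|_2^2-\|\eps\|_2^2$. Using
\eqref{res}, \eqref{prof} and $\|\eps\|_2\le\mu\sqrt m$, we conclude that
\[
|\jb{f,\varphi}|\lsm(\delta+b+\mu)\|\eps\|_2+\sqrt m\,t^{-K}.
\]
Since $\|\eps\|_2\le L\|\eps\|_*$, the first term is absorbed. This fixes $\delta$
and proves the lemma.
\end{proof}

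\begin{lem}[Almost conservation]\label{L:cons}
Under \eqref{boot}, we have $|\cF'|\lsm t^{-1}\cZ^2+t\|R\|_{H^1}^2$.
\end{lem}

\begin{proof}
Call a term \emph{acceptable} if it obeys the stated bound, and write $\equiv$
for equality up to acceptable terms. Note that $\|R\|_{H^1}\cZ$ is acceptable.

\medskip
\textit{Estimate of the Schr\"odinger part.}
By \eqref{id2},
\begin{align*}
\frac d{dt}\jb{H\eps,\eps}=2\re\jb{H\eps,\cD\eps}&-2\re\jb{[D,\cD]\eps,D\eps}\\
&+\int|\eps|^2(\partial_t+X\cdot\nabla)(N+\lambda+\omega^2)\,dx .
\end{align*}
The second term is acceptable by \eqref{Xb} and \eqref{id3}. The third is
acceptable by \eqref{Xb}, \eqref{Nt} and the bound $|\lambda'|\lsm t^{-1}L^{-2}$.
By \eqref{err}, the first term equals $-2\re\jb{F,\cD\eps}$. Using \eqref{id2}
again, we arrive at
\begin{equation}\label{sch}
\frac d{dt}\jb{H\eps,\eps}\equiv
-\int(\eta+\theta')\bigl(\rho_t+\dv(X\rho)-2\re(\bar\eps\,\cD U)\bigr)dx
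+2\re\jb{R,\cD\eps}.
\end{equation}

Consider first the terms with $\theta'$. We have
$|\frac d{dt}\int\rho|=|\frac d{dt}\|U\|_2^2|\lsm\sqrt m\|R\|_2$, and
$|\jb{\cD U,\eps}|\lsm\sqrt m\,\mu\cZ$ by \eqref{Ub}. As $\mu/L=t^{-1}$, these
terms are acceptable by \eqref{theta}.

Next, $U$ and $R$ are supported in $r\ge\frac34t$. So \eqref{sob}, \eqref{Ub} and
\eqref{rho} give
\[
\Bigl|\int\eta\,\bar\eps\,\cD U\Bigr|+\Bigl|\int\eta\rho\dv X\Bigr|\lsm t^{-1}\cZ^2 .
\]
Finally, we insert $\cD\eps=-i(H\eps+F)$ in the last term of \eqref{sch}. By Lemma
\ref{L:form}, \eqref{rho} and \eqref{theta},
\begin{align*}
|\jb{R,\cD\eps}|&\lsm\|R\|_*\|\eps\|_*+\sqrt m\,\|R\|_\infty\|\eta\|_2
+\sqrt m\,|\theta'|\,\|R\|_2+\|R\|_2^2\\
&\lsm\|R\|_{H^1}\cZ+\|R\|_2^2 .
\end{align*}
Since $\frac d{dt}\int\eta\rho=\int w\rho_r+\int\eta\rho_t$, we have shown that
\begin{equation}\label{part1}
\frac d{dt}\Bigl(\jb{H\eps,\eps}+\int\eta\rho\Bigr)\equiv\int(w-h\eta)\rho_r\,dx .
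\end{equation}

\medskip
\textit{Estimate of the acoustic part.}
By \eqref{err}, $\eta_t=-w_r-w/r$ and $w_t=-\eta_r-\rho_r$. Integration by parts gives
\begin{align*}
\cW'&=-\int(w-\tilde h\eta)\rho_r
-\int\Bigl((\tilde h_t+\tilde h_r)\eta w+\tfrac12\tilde h_r(\eta-w)^2\Bigr)+\int g(w^2-\eta^2),\\
\frac d{dt}\int g\psi\eta&=\int g(w^2-\eta^2)-\int g\eta\rho+\int\psi(g_t\eta+g_rw).
\end{align*}
The term $\int g(w^2-\eta^2)$ cancels in the difference. By \eqref{Xb} we have
$|\tilde h_t+\tilde h_r|\lsm(\mu+\omega^2)/t$ and $|\tilde h_r|\lsm1/t$. So the
second integral in $\cW'$ is acceptable by \eqref{W}. The term $\int g\eta\rho$ is
acceptable by \eqref{rho}. The remaining term is acceptable because
\[
\int\psi(g_t\eta+g_rw)=\int g_t\psi(\eta-hw)-\tfrac12\int\psi^2\dv(g_tX+\nabla g).
\]
In the same way,
\[
\frac d{dt}\|\psi\|_2^2=-2\int\psi(\eta-hw+\rho)+\int\psi^2\dv X=O(t\cZ^2).
\]
Therefore
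\begin{equation}\label{part2}
\frac d{dt}\Bigl(\cW-\int g\psi\eta+C_1t^{-2}\|\psi\|_2^2\Bigr)
\equiv-\int(w-\tilde h\eta)\rho_r\,dx .
\end{equation}

Adding \eqref{part1} and \eqref{part2} leaves
$\cF'\equiv-\mu\int\eta\,X\cdot\nabla\rho$. By \eqref{rho}, this is
$O(\mu L^{-1}\cZ^2)=O(t^{-1}\cZ^2)$. The lemma is proved.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition \ref{P:stab}]
Combine Lemmas \ref{L:coer} and \ref{L:cons} with \eqref{res} and the bound on
$\cZ(T)$. If \eqref{boot} holds on $[t,T]$, we obtain
\[
\cZ(t)^2\le C_0\int_t^T\cZ(s)^2\,\frac{ds}s+C_0\,m\,t^{2-2K}
\le C_0\Bigl(\frac1{2p}+\frac1{t^2}\Bigr)m\,t^{-2p}.
\]
The constant $C_0$ depends only on $(n_*,q_*)$, and in particular not on
$K=p+2$. Set $p_0=\max(2,2C_0)$ and take $T_1^2\ge4C_0$. Then
$\cZ(t)^2\le\frac12mt^{-2p}$, which is a strict improvement of \eqref{boot}. By
continuity, \eqref{boot} holds on all of $[T_1,T]$. Since
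\[
\|\eps\|_{H^1}+\|(\eta,w)\|_2\lsm(L+\mu^{-1/2})\cZ\lsm t\cZ,
\]
this proves \eqref{stab}.
\end{proof}

\end{document}
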